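\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\hsm}{\mathsf{hsm}}
\newcommand{\ux}{\underline{x}}

\begin{document}

\title[Symmetric means and Hal\'asz--Sz\'ekely means]{A short proof of the inequalities between symmetric means and Hal\'asz--Sz\'ekely means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi, Iommi, and Ponce showed that the $k$-th symmetric mean of $n$ nonnegative numbers lies between their Hal\'asz--Sz\'ekely mean with parameter $k/n$ and an explicit multiple of it. Their proof rests on the van der Waerden permanent inequality. We prove the theorem from scratch, cases of equality included, by a binomial expansion and one short induction on $n$. Newton's inequalities are not assumed: they are a special case of the statement proved by induction. We then deduce the ergodic theorem for these means without using any topology on spaces of measures.
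\end{abstract}

\maketitle

\section{Introduction}

Between the arithmetic and the geometric mean of a list $\ux=(x_1,\dots,x_n)$ of nonnegative numbers lies a chain of other means, whose study goes back to Newton and Maclaurin: see \cite[\S~2.22]{HLP}. Put $A_0\coloneqq 1$ and, for $1\le k\le n$,
\begin{equation}
A_k \coloneqq \binom{n}{k}^{-1}\sum_{i_1<\dots<i_k}x_{i_1}\cdots x_{i_k}\,,
\qquad \sym_k(\ux)\coloneqq A_k^{1/k}\,.
\end{equation}
The number $\sym_k(\ux)$ is called the \emph{$k$-th symmetric mean} of the list.

Hal\'asz and Sz\'ekely \cite{HS76} found the almost sure limit of the symmetric means of a positive i.i.d.\ sample when $k/n$ tends to a constant $c$, and van Es \cite{vanEs} allowed the sample to contain zeros. Bochi, Iommi, and Ponce \cite{BIP} regarded this limit as a barycenter $[\mu]_c$ of the underlying distribution $\mu$. Applied to the uniform distribution on a list, the barycenter gives a mean $\hsm_c(\ux)$. The main theorem of \cite{BIP} consists of the inequality
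\begin{equation}\label{e.intro}
\hsm_{k/n}(\ux)\le\sym_k(\ux)
\end{equation}
and a sharp reverse inequality. An ergodic theorem is derived from them.

The difficulty lies in \eqref{e.intro}. In \cite{BIP} it is deduced from the Egorychev--Falikman solution of van der Waerden's problem on permanents. Lighter proofs exist, because \eqref{e.intro} is known in another language, as a lower bound for a coefficient of a real-rooted polynomial in terms of its capacity; see Gurvits \cite{Gurvits}. It follows from a theorem of Hoeffding \cite{Hoeffding} on sums of Bernoulli variables. Csikv\'ari and Schweitzer \cite[\S~2]{CS} give a self-contained proof along these lines: they locate the point where the capacity is attained, smooth on a compact polytope, and analyze its boundary. The shortest route known to us has two stages. One first proves Newton's inequalities $A_{j-1}A_{j+1}\le A_j^2$, and then applies a lemma of Br\"and\'en, Leake, and Pak \cite[Lemma~5.7]{BLP} on log-concave sequences.

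Here a single stage suffices. We write $\hsm_{k/n}(\ux)^k$ as the infimum over $y>0$ of a binomial average of the numbers $A_jy^{k-j}$. Deleting one variable shows that, for a suitable $y$, these numbers lie below an \emph{affine} function of $j$ whose value at $j=k$ is $A_k$. Hence \emph{every} average with mean $k$ is at most $A_k$. Binomial weights give \eqref{e.intro}, and two-point weights give exactly what is needed to continue the induction. The proof quotes no earlier result, and it involves no Rolle's theorem, compactness, or saddle point.

Section~\ref{s.def} contains the definitions and the binomial formula. The main theorem is proved in Section~\ref{s.main}, which needs nothing else. The last two sections treat the ergodic theorem. In Section~\ref{s.cont} we check that $[\mu]_c$ is continuous in $c$ below the critical value, and in Section~\ref{s.erg} this replaces the study of continuity in $\mu$ carried out in \cite[\S~4]{BIP}.

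\section{The HS barycenter and a binomial formula}\label{s.def}

For $x\ge0$, $y>0$, and $c\in[0,1]$, let
\begin{equation}
K(x,y,c)\coloneqq
\begin{cases}
\log y+c^{-1}\log(1-c+cx/y) &\text{if } c>0,\\
\log y+x/y-1 &\text{if } c=0.
\end{cases}
\end{equation}
A function is \emph{semi-integrable} if at least one of its positive and negative parts has a finite integral.

\begin{definition}[\cite{BIP}]
The \emph{HS barycenter} with parameter $c$ of a Borel probability measure $\mu$ on $[0,\infty)$ is
\begin{equation}\label{e.def}
[\mu]_c\coloneqq\exp\inf_{y>0}\int K(x,y,c)\,d\mu(x)\in[0,\infty]\,.
\end{equation}
For $c=1$ it is defined only when $\log x$ is semi-integrable. The \emph{HS mean} of a list is $\hsm_c(\ux)\coloneqq[(\delta_{x_1}+\dots+\delta_{x_n})/n]_c$.
\end{definition}

Given $1\le k\le n$, put $c=k/n$ and consider the binomial weights
\begin{equation}
b_j\coloneqq\binom nj c^j(1-c)^{n-j}\qquad(0\le j\le n,\quad 0^0\coloneqq1).
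\end{equation}
They satisfy $\sum b_j=1$ and $\sum jb_j=k$, and they are all positive if $k<n$. Raising \eqref{e.def} to the power $k$ and expanding the product, we obtain
\begin{equation}\label{e.binomial}
\hsm_{k/n}(\ux)^k=\inf_{y>0}G(y)\,,\qquad
G(y)\coloneqq y^k\prod_{i=1}^n\Big(1-c+\frac{cx_i}{y}\Big)=\sum_{j=0}^n b_jA_jy^{k-j}\,.
\end{equation}
Note also that $b_k=\binom nk B(k/n)^k$, where $B(c)\coloneqq c(1-c)^{(1-c)/c}$ and $B(1)\coloneqq1$.

\section{Comparing the two means}\label{s.main}

\subsection{The inequalities}

The following statement gathers Theorems~3.4, 3.7, and~3.8 of \cite{BIP}.

\begin{theorem}\label{t.main}
Let $x_1\ge\dots\ge x_n\ge0$ and $1\le k\le n$. Then
\begin{equation}\label{e.main}
\hsm_{k/n}(\ux)\le\sym_k(\ux)\le\frac{\binom nk^{-1/k}}{B(k/n)}\,\hsm_{k/n}(\ux)\,.
\end{equation}
The first inequality is an equality if and only if $k=n$, or $x_k=0$, or $x_1=\dots=x_n$. The second is an equality if and only if $k=n$ or $x_{k+1}=0$.
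\end{theorem}

The factor on the right is $b_k^{-1/k}$. Since $b_k$ is the largest of the $n+1$ weights $b_j$, we have
\begin{equation}\label{e.factor}
1\le b_k^{-1/k}\le(n+1)^{1/k}\,.
\end{equation}
Applied to $m$ concatenated copies of $\ux$, the theorem therefore shows that their $km$-th symmetric mean tends to $\hsm_{k/n}(\ux)$ as $m\to\infty$, with relative error uniform in $\ux$. This is \cite[Theorem~3.1]{BIP}.

\subsection{Proof of Theorem~\ref{t.main}}

We start with the easier half.

\begin{proof}[Proof of the second inequality]
Keeping only the term $j=k$ in \eqref{e.binomial} gives $\hsm_{k/n}(\ux)^k\ge b_kA_k$, as required. If $k=n$ or $x_{k+1}=0$, there are no nonzero terms with $j>k$, and letting $y\to0$ gives equality. Otherwise the terms $j=0$ and $j=k+1$ together contribute at least $\min(b_0,\,b_{k+1}A_{k+1})>0$ for every $y$, so the inequality is strict.
\end{proof}

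By \eqref{e.binomial}, the first inequality is the case $w_j=b_j$ of the next lemma. Allowing arbitrary weights is what makes the induction work.

\begin{lemma}\label{l.key}
Let $x_1\ge\dots\ge x_n\ge0$ and $1\le k\le n$. If $w_0,\dots,w_n\ge0$ satisfy $\sum w_j=1$ and $\sum jw_j=k$, then
\begin{equation}
\inf_{y>0}\ \sum_{j=0}^n w_jA_jy^{k-j}\le A_k\,.
\end{equation}
\end{lemma}

\begin{proof}
If $k=n$, then $w_n=1$ and there is nothing to prove; this covers $n=1$. If $x_k=0$, then $A_j=0$ for $j\ge k$, and we let $y\to0$. So assume that $k<n$ and $x_k>0$, and that the lemma holds for lists of length $n-1$.

Let $A'_j$ be the averages of the list $(x_1,\dots,x_{n-1})$, with $A'_{-1}=A'_n=0$. They are positive for $0\le j\le m$ and zero afterwards, for some $m\ge k$. The induction hypothesis, with weight $1/2$ at each of $j-1$ and $j+1$, says that $(A'_{j-1}A'_{j+1})^{1/2}\le A'_j$ for $1\le j\le n-2$. So the ratios $A'_j/A'_{j-1}$, $1\le j\le m$, are non-increasing. Take $y\coloneqq A'_k/A'_{k-1}$. Then the sequence $A'_jy^{k-j}$ is largest at $j=k$. Thus, for $0\le j\le n$,
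\begin{equation}\label{e.peak}
A'_j\,y^{k-j}\le A'_k\qquad\text{and}\qquad A'_{j-1}\,y^{k-j}\le A'_k/y=A'_{k-1}\,.
\end{equation}
A fraction $j/n$ of the $j$-element subsets of $\{1,\dots,n\}$ contain $n$, so $A_j=\frac jn x_nA'_{j-1}+(1-\frac jn)A'_j$. Therefore
\begin{equation}\label{e.affine}
A_j\,y^{k-j}\le\frac jn\,x_nA'_{k-1}+\Big(1-\frac jn\Big)A'_k\,.
\end{equation}
The right-hand side is affine in $j$ and equals $A_k$ at $j=k$. Hence its average with the weights $w_j$ is $A_k$.
\end{proof}

\begin{proof}[Equality in the first inequality]
If $k=n$ or $x_k=0$, then $G\equiv A_k$ or $A_k=0$, respectively, and equality holds. If all the $x_i$ are equal to $x>0$, then $G(y)=x^k\sum b_j(x/y)^{j-k}\ge x^k$ by the weighted AM--GM inequality, and equality holds again.

Conversely, suppose that equality holds with $k<n$ and $x_k>0$. Then the number $y$ chosen above minimizes $G$, and \eqref{e.affine} is an equality for every $j$, because every $b_j$ is positive. For $j<n$ this forces $A'_jy^{k-j}=A'_k$, and comparison with $j=0$ gives $A'_j=y^j$. So $\prod_{i<n}(z+x_i)=(z+y)^{n-1}$, that is, $x_1=\dots=x_{n-1}=y$. Finally, the product formula for $G$ gives
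\[
0=\frac{yG'(y)}{G(y)}=k-\sum_{i=1}^n\frac{cx_i}{cx_i+(1-c)y}=c-\frac{cx_n}{cx_n+(1-c)y}\,,
\]
whence $x_n=y$. This completes the proof of Theorem~\ref{t.main}.
\end{proof}

Two remarks place the lemma among earlier results.

\begin{remark}\label{r.Maclaurin}
With two-point weights, Lemma~\ref{l.key} is Newton's inequality for nonnegative numbers. In particular, the ratios $A_j/A_{j-1}$ never exceed $A_1$, which gives Maclaurin's bound $\sym_k(\ux)\le\sym_1(\ux)$.
\end{remark}

\begin{remark}
Two ingredients of the proof are borrowed. The use of log-concavity to bound a coefficient by a capacity, which appears in \eqref{e.peak}, is the idea of \cite[Lemma~5.7]{BLP}. The recursion for $A_j$ is the one in the inductive proof of Newton's inequalities in \cite[\S~2.22]{HLP}, where $A_{k-1}A_{k+1}-A_k^2$ is expanded as a quadratic in $x_n$ and its three coefficients are estimated. Lemma~\ref{l.key} also follows from those two results combined, so we claim no new inequality. The simplification is the affine bound \eqref{e.affine}, which does the work of both: it proves \eqref{e.intro} and closes the induction in the same line.
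\end{remark}

\section{Continuity in the parameter}\label{s.cont}

In this section $\mu$ is a Borel probability measure on $[0,\infty)$, and $p\coloneqq\mu((0,\infty))$ is the critical value of the parameter. The first two propositions are known (see \cite[\S~2]{BIP}); we include their short proofs.

\begin{proposition}\label{p.basic}
The HS barycenter has these properties:
\begin{enumerate}
\item $[\mu]_0=\int x\,d\mu$ and, when defined, $[\mu]_1=\exp\int\log x\,d\mu$.
\item\label{i.mono} $[\mu]_c$ is non-increasing in $c$.
\item\label{i.super} If $c>p$ and $\int\log(1+x)\,d\mu<\infty$, then $[\mu]_c=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from $\inf_y(\log y+a/y-1)=\log a$ and $K(x,y,1)=\log x$. The function $c\mapsto\log(1-c+cx/y)$ is concave and vanishes at $0$, so its chords from $0$ have non-increasing slopes. Thus $K$ is non-increasing in $c$, which gives (b). For (c), treat $x=0$ and $x>0$ separately to get
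\[
c\int K(x,y,c)\,d\mu\le(c-p)\log y+\int\log(1+x)\,d\mu\qquad(0<y\le1),
\]
and let $y\to0$.
\end{proof}

Below the critical value, we avoid solving for the best $y$ by letting $c$ depend on an auxiliary variable. For $r>0$, put
\begin{equation}
\gamma_\mu(r)\coloneqq\int\frac{x}{x+r}\,d\mu\,,\qquad
L_\mu(r)\coloneqq\int\log(x+r)\,d\mu\in(-\infty,\infty]\,.
\end{equation}

\begin{proposition}\label{p.formula}
If $p>0$, $r>0$, and $c=\gamma_\mu(r)$, then $0<c<1$ and
\begin{equation}\label{e.formula}
[\mu]_c=\frac{cr}{1-c}\left(\frac{1-c}{r}\,e^{L_\mu(r)}\right)^{1/c}.
\end{equation}
\end{proposition}

\begin{proof}
For $y=cs/(1-c)$, the number $\exp\int K(x,y,c)\,d\mu$ equals the right-hand side of \eqref{e.formula} with $s$ in place of $r$. So we must show that $L_\mu(s)-(1-c)\log s$ is smallest at $s=r$. By concavity of the logarithm,
\[
\log(x+s)\ge\log(x+r)+\frac{r}{x+r}\log\frac sr\,.
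\]
Now integrate, using $\int\frac{r}{x+r}\,d\mu=1-c$.
\end{proof}

Let $I_\mu\coloneqq[0,1]$ if $p=1$ and $\log x$ is semi-integrable, and $I_\mu\coloneqq[0,p)$ otherwise.

\begin{proposition}\label{p.cont}
The function $c\in I_\mu\mapsto[\mu]_c\in[0,\infty]$ is continuous.
\end{proposition}

\begin{proof}
We may assume $p>0$. Then $\gamma_\mu$ is a decreasing homeomorphism from $(0,\infty)$ onto $(0,p)$, and $L_\mu$ is either finite and continuous or identically $\infty$. So \eqref{e.formula} gives continuity on $(0,p)$.

For $c=\gamma_\mu(r)$, Jensen's inequality gives $e^{-L_\mu(r)}\le\int(x+r)^{-1}d\mu=(1-c)/r$. Hence \eqref{e.formula} yields
\[
[\mu]_0\ge[\mu]_c\ge cr=\int\frac{rx}{x+r}\,d\mu\,.
\]
The last integral increases to $[\mu]_0$ as $r\to\infty$, which proves continuity at $0$.

Suppose $1\in I_\mu$. If $[\mu]_1=\infty$, then $[\mu]_c=\infty$ for all $c$. Otherwise $\log(1+x)$ is integrable, and $[\mu]_1\le[\mu]_c\le\exp\int K(x,1,c)\,d\mu$. By monotone convergence, the last expression decreases to $[\mu]_1$ as $c\to1$.
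\end{proof}

\section{The ergodic theorem}\label{s.erg}

We can now prove the law of large numbers \cite[Theorem~5.2]{BIP}.

\begin{theorem}\label{t.ergodic}
Let $T$ be an ergodic measure-preserving transformation of a probability space $(\Omega,\mathcal F,\P)$, and let $f\colon\Omega\to[0,\infty)$ be measurable. Put $\mu\coloneqq f_*\P$, $p\coloneqq\P(f>0)$, and $\ux_n(\omega)\coloneqq(f(\omega),\dots,f(T^{n-1}\omega))$. There is a set $R$ of full probability such that the following holds for all $\omega\in R$, all $c\in[0,1]$, all sequences $c_n\to c$ in $[0,1]$, and all integers $1\le k_n\le n$ with $k_n/n\to c$.
\begin{enumerate}
\item If $c<p$, or if $c=p=1$ and $\log f$ is semi-integrable, then
\[
\lim_{n\to\infty}\hsm_{c_n}(\ux_n(\omega))=\lim_{n\to\infty}\sym_{k_n}(\ux_n(\omega))=[\mu]_c\,.
\]
\item If $c>p$, then both means vanish for all large $n$.
\end{enumerate}
\end{theorem}

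\begin{remark}
In case (b) the limit $0$ equals $[\mu]_c$ whenever $\log(1+f)$ is integrable, by Proposition~\ref{p.basic}\eqref{i.super}. If $p<c<1$ and $\log(1+f)$ is not integrable, then formula \eqref{e.def} gives $[\mu]_c=\infty$. The statement in \cite{BIP} does not exclude this situation, and the limit there must be read as $0$.
\end{remark}

\begin{proof}
Let $\mu_n$ be the uniform distribution on the list $\ux_n(\omega)$. Birkhoff's theorem states that, for semi-integrable $\phi$, almost surely $\int\phi\,d\mu_n\to\int\phi\,d\mu$ in $[-\infty,\infty]$; see \cite[p.~15]{Krengel}. Let $R$ be a set of full probability on which this holds for the countably many functions
\[
\frac{x}{x+r}\ \text{ and }\ \log(x+r)\quad(r>0\text{ rational}),\qquad x\,,\qquad \mathbf 1_{\{x>0\}}\,,
\]
and also for $\log x$ if $1\in I_\mu$. Fix $\omega\in R$.

In case (b), for large $n$ the proportion of positive entries of $\ux_n(\omega)$ is smaller than both $c_n$ and $k_n/n$. Then the symmetric mean vanishes by definition, and the HS mean by Proposition~\ref{p.basic}\eqref{i.super}.

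In case (a) we have $c\in I_\mu$. Let $D\subset I_\mu$ consist of the numbers $\gamma_\mu(r)$ with $r$ rational, together with $0$, and with $1$ if $1\in I_\mu$. This set is dense in $I_\mu$. For each $d\in D$ there is a sequence $d_n\to d$ such that
\begin{equation}\label{e.dense}
[\mu_n]_{d_n}\to[\mu]_d\,.
\end{equation}
Indeed, for $d=\gamma_\mu(r)$ take $d_n=\gamma_{\mu_n}(r)$ and pass to the limit in \eqref{e.formula}. For $d\in\{0,1\}$ take $d_n=d$ and use Proposition~\ref{p.basic}(a).

Choose $d,d'\in D$ with $d<c<d'$, except that $d=0$ if $c=0$, and $d'=1$ if $c=1$. Then $d_n\le c_n\le d'_n$ for large $n$, so monotonicity in the parameter and \eqref{e.dense} give
\[
[\mu]_{d'}\le\liminf_{n\to\infty}\,[\mu_n]_{c_n}\le\limsup_{n\to\infty}\,[\mu_n]_{c_n}\le[\mu]_d\,.
\]
Letting $d,d'\to c$ and using Proposition~\ref{p.cont}, we find $[\mu_n]_{c_n}\to[\mu]_c$. This is the assertion about HS means.

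Now take $c_n=k_n/n$. Theorem~\ref{t.main}, the bound \eqref{e.factor}, and Remark~\ref{r.Maclaurin} give
\[
[\mu_n]_{c_n}\le\sym_{k_n}(\ux_n(\omega))\le\min\big\{(n+1)^{1/k_n}[\mu_n]_{c_n},\ [\mu_n]_0\big\}\,.
\]
The left-hand side tends to $[\mu]_c$. So does the first term in the minimum if $c>0$, and the second if $c=0$.
\end{proof}

For $0<c<1$, another approach to the limit is due to Jalowy, Kabluchko, and Marynych \cite{JKM}. They recover the Hal\'asz--Sz\'ekely law from a general theorem on coefficients of real-rooted polynomials, proved by large deviation methods. The correspondence between $c$ and $r$ used above appears in their work, and goes back to \cite{HS76}.

\end{document}
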